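\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rb}{\bar r}
\newcommand{\Nt}{\widetilde N}

\title{Antichains in Subgroup Lattices\\ of Finite Abelian $p$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the largest antichain in the lattice of subgroups of an abelian
$p$-group of arbitrary type $\la=(\la_1,\ldots,\la_n)$. Its size is
determined up to an absolute constant factor for all $\la$ and all $p$:
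the proportion of subgroups lying in it is of order $1$ for even $n$ and
of order $1/(\la_n+1)$ for odd $n$. We also prove a factorization of its
size, with a relative error that is uniform in $\la$. For large $p$ this
gives an explicit asymptotic formula and the complete list of
asymptotically Sperner types. For fixed $p$ and large rank it gives a
limit involving characters of $\widehat{sl}_2$. The results extend to
unions of $k$ antichains.
\end{abstract}

{\em Contents}.
{\em 0 Introduction}.
{\em 1 Subgroup lattices}. 1.1 Preliminaries. 1.2 Homocyclic groups.
1.3 Subgroups of large rank.
{\em 2 Antichains}. 2.1 Decomposition of $L(A)$. 2.2 Width. 2.3 Proof.
{\em 3 Limits}. 3.1 Large $p$. 3.2 Large rank.
{\em 4 Discussion}.

\setcounter{section}{-1}
\section{Introduction}

Few lattices have an enumerative theory as complete as that of the
subgroups of a finite abelian $p$-group. Let
$A=\Z/p^{\la_1}\oplus\cdots\oplus\Z/p^{\la_n}$ with
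$\la_1\ge\cdots\ge\la_n>0$, and let $L(A)$ be its lattice of subgroups.
The subgroups of each isomorphism type are counted by a product formula,
and Butler \cite{B1} showed that the numbers of subgroups of orders
$1,p,p^2,\ldots$ form a unimodal sequence. Much less is known about the
basic extremal problem for $L(A)$, which is to find its {\em width},
the size of a largest antichain.

The subgroups of one order form an antichain, called a level, and $L(A)$
is {\em Sperner} if no antichain is larger than every level. This is
classical when $A$ is elementary abelian; see \cite{E}. Stanley \cite{S}
conjectured it for the homocyclic groups $(\Z/p^l)^n$, and Wang \cite{W}
proved the strong Sperner property for these groups when $p$ is large in
terms of $l$ and $n$. For other types the levels can give the wrong
answer. In $\Z/p^2\oplus\Z/p$ the largest level has $p+1$ elements, while
the $p$ cyclic subgroups of order $p^2$ and the $p$ subgroups of order $p$
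other than $pA$ form an antichain. We know of no earlier determination of
the width for a general type, even in order of magnitude.

This paper determines the order of magnitude for every $A$, and the
leading asymptotics for every $\la$ as $p\to\infty$. Throughout, $d_k(P)$
is the largest size of a union of $k$ antichains in a finite poset $P$,
so that $d_1$ is the width. We put
\[
r=\lfloor n/2\rfloor,\qquad
\la_*=\begin{cases}\la_n&\text{if $n$ is odd},\\
0&\text{if $n$ is even}.\end{cases}
\]

In Section \ref{sec1} we fix the notation and show that subgroups whose
rank is well above $n/2$ are rare, even inside an antichain.

Section \ref{sec2} contains the main result, Theorem \ref{main}. Its
first part says that
\[
C^{-1}\,\frac{|L(A)|}{\la_*+1}\ \le\ d_1(L(A))\ \le\
C\,\frac{|L(A)|}{\la_*+1}
\]
with an absolute constant $C$. Thus in every abelian $p$-group of even
rank a fixed positive proportion of all subgroups are pairwise
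incomparable. The second part is sharper. If the smallest part $l=\la_n$
occurs $m$ times in $\la$, then
\[
d_k(L(A))=\bigl(1+O(p^{-\lceil m/2\rceil})\bigr)\,
d_k\bigl(L((\Z/p^l)^n)\bigr)\,|L(p^lA)|,
\]
again with an absolute constant. As far as antichains are concerned,
$L(A)$ behaves like a disjoint union of $|L(p^lA)|$ copies of one
homocyclic lattice.

In Section \ref{sec3} we take limits. With $\la'$ the conjugate partition,
Theorem \ref{largep} gives
\[
d_1(L(A))\sim\prod_{i=1}^r(\la_{2i-1}-\la_{2i}+1)\;
p^{\sum_j\lfloor(\la'_j)^2/4\rfloor}\qquad(p\to\infty).
\]
By Corollary \ref{class}, the ratio of the width to the largest level
tends to $1$ if and only if
\[
(\la_1-\la_2)+(\la_3-\la_4)+\cdots+(\la_{2r-1}-\la_{2r})\le\la_*.
\]
Theorem \ref{largen} treats fixed $p$ and large rank. Section \ref{sec4}
explains what is left open. In particular we do not find the exact width,
and we do not classify the lattices that are exactly Sperner.

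We add two remarks on sources. Sorting subgroups $H$ according to $pH$ is
a classical way of counting them, and the existence of invariant maximum
antichains goes back to \cite{D,KEL}. The level numbers of $L(A)$ are one
dimensional sums \cite{K}, whose factorization into affine characters in
the large rank limit is known from \cite{SW,H}. Our theorem shows that the
order relation survives in only one of these factors.

\section{Subgroup lattices}\label{sec1}

\subsection{Preliminaries}

We write $\ell(\nu)$ for the number of parts of a partition $\nu$, and we
order partitions by inclusion of diagrams. A subset of a poset is a
{\em $k$-family} if it contains no chain of $k+1$ elements, or
equivalently if it is a union of $k$ antichains. We set
\[
t=p^{-1},\qquad (t)_j=\prod_{i=1}^j(1-t^i),\qquad
\genfrac{[}{]}{0pt}{}{a}{b}=\frac{(t)_a}{(t)_b(t)_{a-b}}.
\]
Since $t\le1/2$, we have $(t)_\infty>0.288$.

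Let $A$ have type $\la$ with $n$ parts, and put $r=\lfloor n/2\rfloor$,
$\rb=\lceil n/2\rceil$. For a subgroup $H$ let $H[p^j]$ be the kernel of
$p^j$ on $H$, and put
\[
\rk H=\dim H/pH,\qquad u(H)=\dim\,(H+pA)/pA=n-\rk(A/H).
\]
If $H$ has type $\nu$, then $\rk H=\ell(\nu)$ and
$|H[p^j]|=p^{\nu'_1+\cdots+\nu'_j}$. The types of the subgroups of $H$ are
exactly the partitions contained in $\nu$. Character duality gives an
order reversing bijection $H\mapsto H^\perp$ of $L(A)$ with
$H^\perp\simeq A/H$ and $A/H^\perp\simeq H$; see \cite[Ch.~II]{M}. The
number of subgroups of type $\nu\subset\la$ is (see \cite{B2})
\begin{equation}\label{count}
\alpha_\la(\nu)=\prod_{j\ge1}p^{\nu'_j(\la'_j-\nu'_j)}
\genfrac{[}{]}{0pt}{}{\la'_j-\nu'_{j+1}}{\nu'_j-\nu'_{j+1}}.
\end{equation}
For a set $\cA$ of partitions, $\alpha_\la(\cA)$ is the sum of these
numbers over $\cA$. Note that $d_k(L(A))=|L(A)|$ once $k>|\la|$.

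\subsection{Homocyclic groups}

Let $G=(\Z/p^l)^n$ and abbreviate $\alpha_{(l^n)}$ to $\alpha$. By the
elementary divisor theorem, an automorphism of $G$ carries any subgroup of
type $\tau$ to $\bigoplus_ip^{l-\tau_i}\Z/p^l$. This has three
consequences.
\begin{itemize}
\item[(G1)] $\Aut G$ is transitive on the subgroups of each type.
\item[(G2)] The quotient by a subgroup of type $\tau$ has type
$\tau^c=(l-\tau_n,\ldots,l-\tau_1)$. Hence $\alpha(\tau^c)=\alpha(\tau)$,
and $\ell(\tau^c)=n-\tau'_l$.
\item[(G3)] The image in $G/pG$ of a subgroup of type $\tau$ has dimension
$\tau'_l$. Each subspace of this dimension occurs equally often, because
$\Aut G\to GL_n(\F_p)$ is onto.
\end{itemize}
With $\tau'_0=n$ and $\tau'_{l+1}=0$, formula (\ref{count}) becomes
\begin{equation}\label{homcount}
\alpha(\tau)=p^{\sum_{j=1}^l\tau'_j(n-\tau'_j)}\,
\frac{(t)_n}{\prod_{j=0}^l(t)_{\tau'_j-\tau'_{j+1}}}.
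\end{equation}

We call $\tau$ {\em balanced} if $\ell(\tau)\le\rb$ and $\tau'_l\ge r$.
The balanced partitions are $(l^r,e)$ with $0\le e\le l_*$, where $l_*=l$
for odd $n$ and $l_*=0$ for even $n$. They form a chain. For these
partitions the quotient in (\ref{homcount}) lies between $1$ and
$((1-t)(t)_\infty)^{-1}<7$. Therefore
\begin{equation}\label{bal}
Q\le\alpha(\tau)\le7Q\quad\text{for balanced }\tau,\qquad
Q:=p^{l\lfloor n^2/4\rfloor}.
\end{equation}

The next fact is standard \cite{D,KEL,Sa}; we include the short argument.

\begin{proposition}\label{types}
The number $d_k(L(G))$ is the maximum of $\alpha(\cA)$ over the
$k$-families $\cA$ of partitions contained in $(l^n)$.
\end{proposition}

\begin{proof}
A strict inclusion of subgroups gives a strict inclusion of types. So the
subgroups with types in $\cA$ form a $k$-family, and
$\alpha(\cA)\le d_k(L(G))$.

For the converse put $P=L(G)\times\{1<\cdots<k\}$. An antichain of $P$
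projects injectively onto a $k$-family of $L(G)$. Every $k$-family arises
in this way: pair each member with the number of elements in a longest
chain of the family that starts at that member and goes upwards. Hence
$d_1(P)=d_k(L(G))$.

Let $X,Y$ be maximum antichains of $P$. Each element of $X\cup Y$ is
maximal or minimal in $X\cup Y$, and each element of $X\cap Y$ is both.
So the antichains $\max(X\cup Y)$ and $\min(X\cup Y)$ have total size at
least $|X|+|Y|$, and both are maximum antichains. By iteration, the maximal
elements of the union of all maximum antichains form a maximum antichain.
It is invariant under $\Aut G$.

By (G1) its projection consists of all subgroups whose types lie in some
set $\cA$. A chain of types lifts to a chain of subgroups, so $\cA$ is a
$k$-family.
\end{proof}

\subsection{Subgroups of large rank}

We return to an arbitrary $A$ and fix $k\ge1$. For $0\le u\le r$ let
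$\alpha^u(\nu)$ be the number of subgroups $H$ of type $\nu$ with
$u(H)\ge u$. Let $M_u$ be the maximum of $\alpha^u(\cA)$ over the
$k$-families $\cA$ of partitions having at most $\rb$ parts.

\begin{proposition}\label{tail}
For every $k$-family $\cA$ of partitions,
\[
\alpha^u(\cA)\le11M_u,\qquad
\sum_{\nu\in\cA}\alpha^u(\nu)\,p^{\ell(\nu)}\le35\,p^{\rb}M_u.
\]
\end{proposition}

\begin{proof}
Suppose $\nu$ has $j>\rb$ parts. Let $e=\nu_j$, and let $\hat\nu$ be $\nu$
with its last part removed. We first show
\begin{equation}\label{step}
\alpha^u(\nu)\le4\,t^{e(2j-1-n)}\,\alpha^u(\hat\nu).
\end{equation}
Count the pairs $(H,K)$ such that $H$ has type $\nu$, $K$ has type
$\hat\nu$, $u(H)\ge u(K)\ge u$, and $H$ is the direct sum of $K$ and a
cyclic group of order $p^e$.

Fix $H=\langle g_1\rangle\oplus\cdots\oplus\langle g_j\rangle$ with
$u(H)\ge u$, where $g_i$ has order $p^{\nu_i}$. For
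$a\in(\Z/p^e)^{j-1}$ the subgroups $K_a=\langle g_i+a_ig_j:i<j\rangle$ are
distinct complements of $\langle g_j\rangle$. In the coordinates $\beta$
of $H/pH$, the image of $K_a$ is the hyperplane
$\beta_j=\sum_{i<j}a_i\beta_i$. If $H/pH\to A/pA$ is injective, then
$u(K_a)=j-1\ge u$ for all $a$. Otherwise choose a nonzero $\beta$ in the
kernel. It lies on the hyperplane for at most a fraction $1/p$ of the
vectors $a$, and for the others $u(K_a)=u(H)$. So $H$ occurs in at least
$\frac12p^{e(j-1)}$ pairs.

Now fix $K$. Every $H$ paired with it is $K\oplus\langle g\rangle$ with
$g\in A[p^e]$. The element $g$ may be replaced by $\gamma g+h$ with
$\gamma\in(\Z/p^e)^\times$ and $h\in K[p^e]$. This gives
$(1-t)p^e\cdot p^{e(j-1)}$ choices of $g$ for each $H$. Since
$|A[p^e]|\le p^{en}$, the subgroup $K$ occurs in at most $2p^{e(n-j)}$
pairs. Comparing the two counts proves (\ref{step}).

Let $M^{(a)}$ be the maximum of $\alpha^u$ over the $k$-families of
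partitions with exactly $\rb+a$ parts. For fixed $j$ and $e$ the map
$\nu\mapsto\hat\nu$ is an order embedding, so it takes $k$-families to
$k$-families. If $j=\rb+a$, then $2j-1-n\ge2a-1$. Summing (\ref{step})
over $e\ge1$ gives $M^{(a)}\le8t^{2a-1}M^{(a-1)}$ for $a\ge1$. Hence
$M^{(a)}\le8^at^{a^2}M_u$. The two claims follow from
\[
1+\sum_{a\ge1}8^a2^{-a^2}<11,\qquad
1+\sum_{a\ge1}8^a2^{a-a^2}<35.\qedhere
\]
\end{proof}

\begin{corollary}\label{general}
For every finite abelian $p$-group $A$ of rank $n$ the following hold.
\begin{itemize}
\item[(1)] $\sum_Hp^{\rk H}=\sum_Hp^{\rk(A/H)}\le35\,p^{\rb}|L(A)|$, where
$H$ runs over $L(A)$.
\item[(2)] At least $|L(A)|/121$ subgroups satisfy both $\rk H\le\rb$ and
$\rk(A/H)\le\rb$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $k>|\la|$, so that every set of partitions contained in $\la$ is a
$k$-family. Part (1) follows from duality and the case $u=0$ of
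Proposition \ref{tail}.

For (2), the proposition gives $|L(A)|\le11M_0$, and $M_0$ counts the
subgroups with $\rk H\le\rb$. By duality it also counts those with
$\rk(A/H)\le\rb$, that is, with $u(H)\ge r$. The case $u=r$ gives
$M_0\le11M_r$, and $M_r$ is the number in question.
\end{proof}

\begin{corollary}\label{homo}
For $G=(\Z/p^l)^n$ the following hold.
\begin{itemize}
\item[(1)] If $\cA$ is a $k$-family of partitions contained in $(l^n)$,
then each of the sums $\sum_{\tau\in\cA}\alpha(\tau)p^{\tau'_l}$ and
$\sum_{\tau\in\cA}\alpha(\tau)p^{n-\tau'_l}$ is at most
$35\,p^{\rb}d_k(L(G))$.
\item[(2)] $d_k(L(G))\le847\,Q\min(k,l_*+1)$.
\end{itemize}
\end{corollary}

\begin{proof}
We have $M_0\le d_k(L(G))\le11M_0$ by Propositions \ref{types} and
\ref{tail}. For (1), apply Proposition \ref{tail} to $\cA$, using
$\tau'_l\le\ell(\tau)$, and to $\{\tau^c:\tau\in\cA\}$, using (G2).

For (2), take a $k$-family attaining $M_0$. Its complements form a
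$k$-family of the same weight in which $\tau'_l\ge r$. By (G3),
$\alpha^r(\tau)$ equals $\alpha(\tau)$ when $\tau'_l\ge r$ and vanishes
otherwise. Thus $M_0\le11M_r$, and only balanced partitions contribute to
$M_r$. They form a chain of $l_*+1$ elements, so (\ref{bal}) gives
$M_r\le7Q\min(k,l_*+1)$.
\end{proof}

\section{Antichains}\label{sec2}

In this section $A\ne0$ has type $\la=(\la_1,\ldots,\la_n)$, its smallest
part is $l=\la_n$, and $m$ is the multiplicity of $l$ in $\la$. We put
\[
G=(\Z/p^l)^n,\qquad B=p^lA.
\]
The group $B$ has rank $b=n-m$, and $l_*=\la_*$.

\subsection{Decomposition of $L(A)$}

For a subgroup $H\subset A$ of type $\nu$, let $\tau(H)$ be the partition
with parts $\min(\nu_i,l)$. It is the type of $H/p^lH$. We call $H$
{\em regular} if $u(H)=\nu'_l$.

We split $L(A)$ into the fibres of the map $L(A)\to L(B)$,
$H\mapsto p^lH$. For $N\in L(B)$ put
\[
\Nt=\{a\in A:p^la\in N\},\qquad V_N=\Nt/p\Nt.
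\]
Multiplication by $p^l$ and the inclusion $\Nt\subset A$ induce linear maps
\[
\varphi_N:V_N\to N/pN,\qquad \psi_N:V_N\to A/pA.
\]
For $N\subset H\subset\Nt$ let $V_N(H)$ be the image of $H$ in $V_N$.

\begin{proposition}\label{fibre}
Let $N\in L(B)$.
\begin{itemize}
\item[(1)] $\Nt/N\simeq G$, and $V_N$ is its reduction modulo $p$.
\item[(2)] $\varphi_N$ is onto, and $\dim\ker\psi_N=\rk(B/N)$.
\item[(3)] We have $p^lH=N$ if and only if $N\subset H\subset\Nt$ and
$\varphi_N(V_N(H))=N/pN$. In that case $H/N$ has type $\tau(H)$.
\item[(4)] If $p^lH=N$ and $V_N(H)\cap\ker\psi_N=0$, then $H$ is regular.
\end{itemize}
\end{proposition}

\begin{proof}
We have $N\subset\Nt$ and $p^l\Nt=N$. The group $\Nt/N$ is killed by $p^l$,
has rank at most $n$, and has order $|A[p^l]|=p^{ln}$. This forces
$\Nt/N\simeq G$. As $N\subset p\Nt$, we get (1).

The equality $p^l\Nt=N$ shows that $\varphi_N$ is onto. The source and the
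target of $\psi_N$ both have dimension $n$, and its cokernel has dimension
$\rk(A/\Nt)$. Multiplication by $p^l$ identifies $A/\Nt$ with $B/N$. This
proves (2).

For (3), note that $p^lH=N$ implies $N\subset H\subset\Nt$. For such an
intermediate subgroup, $p^lH=N$ is equivalent to $p^lH+pN=N$ by Nakayama's
lemma.

In (4), let $H$ have type $\nu$. Then $\dim V_N(H)=\tau(H)'_l=\nu'_l$ by
(G3), and $u(H)=\dim\psi_N(V_N(H))$.
\end{proof}

\subsection{Width}

\begin{theorem}\label{main}
For every prime $p$, every nonzero partition $\la$ and every $k\ge1$ the
following hold.
\begin{itemize}
\item[(1)] With $C=1.4\cdot10^6$,
\[
C^{-1}\min\Bigl(1,\frac{k}{\la_*+1}\Bigr)\le\frac{d_k(L(A))}{|L(A)|}
\le C\min\Bigl(1,\frac{k}{\la_*+1}\Bigr).
\]
\item[(2)] We have
\[
1-4900\,p^{-\lceil m/2\rceil}\le
\frac{d_k(L(A))}{d_k(L(G))\,|L(B)|}\le1.
\]
\end{itemize}
\end{theorem}

No attempt has been made to optimize the constants. For large $k$, part
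(2) compares $|L(A)|$ with $|L(G)||L(B)|$.

\subsection{Proof}

The lower bounds come from regular subgroups. We need three lemmas.

\begin{lemma}\label{family}
If $\cA$ is a $k$-family of partitions, then the regular subgroups $H$ with
$\tau(H)\in\cA$ form a $k$-family in $L(A)$.
\end{lemma}

\begin{proof}
An inclusion $H\subset K$ gives $\tau(H)\subset\tau(K)$. It is enough to
show that $H=K$ if $H$ is regular and $\tau(H)=\tau(K)$.

Let $\nu$ be the type of $H$. All parts of $\la$ are at least $l$, so
$A[p^{l-1}]\subset pA$. Hence $pH+H[p^{l-1}]\subset H\cap pA$. These two
subgroups have indices $p^{\nu'_l}$ and $p^{u(H)}$ in $H$, so regularity
gives
\[
H\cap pA=pH+H[p^{l-1}].
\]
Also $\tau(H)=\tau(K)$ gives $|H[p^l]|=|K[p^l]|$, so $H[p^l]=K[p^l]$.

Suppose $K\ne H$, and choose $g\in K\setminus H$ with $pg\in H$. Then
$pg=ph+h'$ with $h\in H$ and $p^{l-1}h'=0$. It follows that
$g-h\in K[p^l]\subset H$, a contradiction.
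\end{proof}

\begin{lemma}\label{random}
Let $\varphi:\F_p^n\to\F_p^s$ be onto and let $U\subset\F_p^n$ have
dimension $\kappa$. Let $\pi(s,\kappa,y)$ be the least possible proportion,
over such $\varphi$ and $U$, of the $y$-dimensional subspaces $W$ for which
$\varphi(W)=\F_p^s$ and $W\cap U=0$.
\begin{itemize}
\item[(1)] $\pi(s,\kappa,y)\ge1-2p^{s-y-1}-2p^{\kappa+y-n-1}$.
\item[(2)] If $s\le y\le n-\kappa$, then $\pi(s,\kappa,y)>1/13$.
\end{itemize}
\end{lemma}

\begin{proof}
The space $U$ has at most $2p^{\kappa-1}$ lines, and a given line lies in a
random $W$ with probability $(p^y-1)/(p^n-1)\le p^{y-n}$. So
$W\cap U\ne0$ has probability at most $2p^{\kappa+y-n-1}$. Next,
$\varphi(W)\ne\F_p^s$ means that the annihilator of $W$ meets the
$s$-dimensional annihilator of $\ker\varphi$. By the same estimate this has
probability at most $2p^{s-y-1}$. This proves (1).

For (2), observe that a random vector avoids two subspaces of codimensions
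$a$ and $a'$ with probability at least $(1-t^a)(1-t^{a'})$, since their
intersection has codimension at most $a+a'$. Choose independent uniform
random vectors $v_1,\ldots,v_y$, and consider the event
\begin{align*}
v_i&\notin U+\langle v_1,\ldots,v_{i-1}\rangle&&(i\le y),\\
v_i&\notin\ker\varphi+\langle v_1,\ldots,v_{i-1}\rangle&&(i\le s).
\end{align*}
Its probability is at least
\[
\prod_{i=1}^y(1-t^{n-\kappa-i+1})\prod_{i=1}^s(1-t^{s-i+1})
\ge(t)_\infty^2>\frac1{13}.
\]
On this event the vectors are linearly independent and their span has both
required properties. Conditioned on linear independence, the span is
uniformly distributed. This proves (2).
\end{proof}

\begin{lemma}\label{lower}
For every $k$-family $\cA$ of partitions contained in $(l^n)$,
\[
d_k(L(A))\ge\sum_{N\in L(B)}\ \sum_{\tau\in\cA}
\alpha(\tau)\,\pi\bigl(\rk N,\rk(B/N),\tau'_l\bigr).
\]
\end{lemma}

\begin{proof}
Fix $N$ and $\tau$. By Proposition \ref{fibre} (1) there are $\alpha(\tau)$
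subgroups $H$ between $N$ and $\Nt$ with $H/N$ of type $\tau$. By (G3) the
spaces $V_N(H)$ are equidistributed among the subspaces of dimension
$\tau'_l$. By Proposition \ref{fibre} (2)--(4), a proportion at least
$\pi(\rk N,\rk(B/N),\tau'_l)$ of these $H$ are regular and satisfy
$p^lH=N$ and $\tau(H)=\tau$. Different pairs $(N,\tau)$ give different
subgroups. Now apply Lemma \ref{family}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{fibre}, each fibre of $H\mapsto p^lH$ is isomorphic to
a subposet of $L(G)$. A $k$-family meets each fibre in a $k$-family, so
\begin{equation}\label{upper}
d_k(L(A))\le d_k(L(G))\,|L(B)|.
\end{equation}
This is the upper bound in (2).

Put $d=d_k(L(G))$, and choose $\cA$ with $\alpha(\cA)=d$ by Proposition
\ref{types}. Lemmas \ref{lower} and \ref{random} (1) show that
$d\,|L(B)|-d_k(L(A))$ is at most
\[
2p^{-n-1}\Bigl(\sum_Np^{\rk N}\sum_{\tau\in\cA}\alpha(\tau)p^{n-\tau'_l}
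+\sum_Np^{\rk(B/N)}\sum_{\tau\in\cA}\alpha(\tau)p^{\tau'_l}\Bigr).
\]
By Corollary \ref{general} (1) for $B$ and Corollary \ref{homo} (1), this is
at most
\[
4\cdot35^2\,p^{\lceil b/2\rceil+\rb-n-1}\,d\,|L(B)|.
\]
Since $b+m=n$, we have $\lceil b/2\rceil+\lceil m/2\rceil\le r+1$. So the
exponent of $p$ is at most $-\lceil m/2\rceil$, and (2) follows.

We turn to (1). Put $k_*=\min(k,\la_*+1)$, and let $\cA$ consist of $k_*$
balanced partitions. For these, $r\le\tau'_l\le n-r$. By Corollary
\ref{general} (2), at least $|L(B)|/121$ subgroups $N$ have both $\rk N$ and
$\rk(B/N)$ at most $\lceil b/2\rceil$. As $b<n$, we have
$\lceil b/2\rceil\le r$, so Lemma \ref{random} (2) applies to these $N$.
Lemma \ref{lower} and (\ref{bal}) now give the first inequality in
\[
\frac{k_*\,Q\,|L(B)|}{121\cdot13}\le d_k(L(A))\le847\,k_*\,Q\,|L(B)|,
\]
while the second follows from (\ref{upper}) and Corollary \ref{homo} (2).
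For large $k$ these are bounds on $|L(A)|$, with $k_*=\la_*+1$. Dividing the
two sets of bounds proves (1), because $847\cdot121\cdot13<C$.
\end{proof}

\section{Limits}\label{sec3}

Let $w_k(L(A))$ be the total size of the $k$ largest levels of $L(A)$.
Clearly $w_k\le d_k$.

\subsection{Large $p$}

Here $\la$ is fixed, and the error terms depend on it. Put
\[
D=\sum_j\Bigl\lfloor\frac{(\la'_j)^2}{4}\Bigr\rfloor,\qquad
f(z)=\prod_{i=1}^r\bigl(1+z+\cdots+z^{\la_{2i-1}-\la_{2i}}\bigr),\qquad
\Delta=\deg f.
\]

\begin{theorem}\label{largep}
As $p\to\infty$,
\[
d_k(L(A))=\min(k,\la_*+1)\prod_{i=1}^r(\la_{2i-1}-\la_{2i}+1)\;p^D
+O(p^{D-1}).
\]
\end{theorem}

\begin{proof}
By (\ref{count}), $\alpha_\la(\nu)=(1+O(t))\,p^{\sum_j\nu'_j(\la'_j-\nu'_j)}$.
The exponent is at most $D$. It equals $D$ exactly when
$\lfloor\la'_j/2\rfloor\le\nu'_j\le\lceil\la'_j/2\rceil$ for all $j$, that
is, when $\la_{2i}\le\nu_i\le\la_{2i-1}$ for all $i$. Hence, coefficientwise,
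\begin{equation}\label{levels}
\sum_{H\in L(A)}z^{\log_p|H|}
=p^Dz^{\la_2+\la_4+\cdots}(1+z+\cdots+z^{\la_*})f(z)+O(p^{D-1}).
\end{equation}

For $G$ the maximizing types are the balanced ones, so Proposition
\ref{types} gives $d_k(L(G))=(\min(k,\la_*+1)+O(t))\,Q$. For $B$, whose type
is $(\la_1-l,\ldots,\la_n-l)$, there are $f(1)$ maximizing types. Thus
$|L(B)|=(f(1)+O(t))\,p^D/Q$. The claim follows from Theorem \ref{main} (2),
since $m\ge1$.
\end{proof}

\begin{corollary}\label{class}
As $p\to\infty$, the ratio $d_k(L(A))/w_k(L(A))$ tends to $1$ if and only if
$k\le\la_*-\Delta+1$ or $k\ge\la_*+\Delta+1$. In particular it does so for
$k=1$ if and only if $\Delta\le\la_*$, and for all $k$ if and only if
$\Delta=0$.
\end{corollary}

\begin{proof}
By (\ref{levels}), $p^{-D}w_k$ tends to the sum of the $k$ largest
coefficients of $(1+\cdots+z^{\la_*})f(z)$. The coefficients of $f$ in degrees
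$0,\ldots,\Delta$ are positive. So the product has $\la_*+\Delta+1$ nonzero
coefficients, with sum $(\la_*+1)f(1)$. Each is at most $f(1)$, and exactly
$\max(0,\la_*-\Delta+1)$ of them equal $f(1)$. Compare this with the limit
$\min(k,\la_*+1)f(1)$ of $p^{-D}d_k$.
\end{proof}

\begin{example}
The leading terms of the width and of the largest level are as follows for
some small types.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$\la$&$\Delta$&$\la_*$&$d_1$&$w_1$\\ \hline
$(2,1)$&$1$&$0$&$2p$&$p$\\
$(3,2,1)$&$1$&$1$&$2p^3$&$2p^3$\\
$(4,2,1)$&$2$&$1$&$3p^3$&$2p^3$\\
$(4,3,2,1)$&$2$&$0$&$4p^7$&$2p^7$\\ \hline
\end{tabular}
\end{center}
For the staircase $(2r,2r-1,\ldots,1)$ the ratio $d_1/w_1$ tends to
$2^r/\binom{r}{\lfloor r/2\rfloor}$, which is unbounded in $r$.
\end{example}

\subsection{Large rank}

Now fix $p$. Suppose the diagram of $\la$ has $l_J$ columns of height $n_J$
for $J=1,\ldots,s$, where $n_1>\cdots>n_s>n_{s+1}=0$. We let all the
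differences $n_J-n_{J+1}$ tend to infinity, keeping fixed $s$, the $l_J$, and
the residues $\epsilon_J\in\{0,1\}$ of $n_J$ modulo $2$.

Let $X_{l,\epsilon}$ be the set of weakly decreasing
$x\in(\Z+\epsilon/2)^l$, ordered componentwise. Define
\[
\omega(x)=\frac{t^{x_1^2+\cdots+x_l^2}}
{(t)_\infty\prod_{j=1}^{l-1}(t)_{x_j-x_{j+1}}},\qquad
\chi_{l,\epsilon}(z)=\sum_{x\in X_{l,\epsilon}}\omega(x)\,z^{x_1+\cdots+x_l}.
\]
Up to normalization, $\chi_{l,\epsilon}$ is the character of the
$\widehat{sl}_2$-module with highest weight $l\Lambda_\epsilon$, evaluated at
$q=t$ \cite{FS,H}. Let $\Omega_k(l,\epsilon)$ be the supremum of
$\sum_{x\in\cA}\omega(x)$ over the $k$-families $\cA\subset X_{l,\epsilon}$.
Since $X_{1,\epsilon}$ is a chain,
$\Omega_1(1,\epsilon)=t^{\epsilon/4}/(t)_\infty$.

\begin{theorem}\label{largen}
Put $E=\frac14\sum_j(\la'_j)^2$. In the above limit,
\[
p^{-E}d_k(L(A))\longrightarrow
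\Omega_k(l_1,\epsilon_1)\prod_{J=2}^s\chi_{l_J,\epsilon_J}(1).
\]
If $s\ge2$, then $d_1(L(A))/w_1(L(A))$ tends to a limit greater than $1$.
\end{theorem}

\begin{proof}
Put $x_j=\nu'_j-\la'_j/2$ in (\ref{count}). The power of $p$ becomes
$p^Et^{\sum x_j^2}$. For fixed $x$, the binomial coefficient indexed by $j$
tends to $1/(t)_{x_j-x_{j+1}}$ if $\la'_j=\la'_{j+1}$, and to $1/(t)_\infty$
otherwise. Each binomial coefficient is at most $1/(t)_\infty$. By dominated
convergence the numbers $p^{-E}\alpha_\la(\nu)$ converge, in the $\ell^1$ norm,
to the product of the weights $\omega$ on $\prod_JX_{l_J,\epsilon_J}$. In
particular we recover the known limit \cite{SW,H}
\begin{equation}\label{product}
p^{-E}\sum_{H\in L(A)}z^{\log_p|H|-|\la|/2}\longrightarrow
\prod_{J=1}^s\chi_{l_J,\epsilon_J}(z),
\end{equation}
where the coefficients converge in the $\ell^1$ norm.

Apply this convergence to $G$ and to $B$ separately. With Proposition
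\ref{types}, it gives the limit $\Omega_k(l_1,\epsilon_1)$ for the normalized
$d_k(L(G))$, and $\prod_{J\ge2}\chi_{l_J,\epsilon_J}(1)$ for the normalized
$|L(B)|$. Since $m=n_1-n_2\to\infty$, Theorem \ref{main} (2) proves the first
claim.

Let $s\ge2$ and put $R(z)=\prod_{J\ge2}\chi_{l_J,\epsilon_J}(z)$. By
(\ref{product}), $p^{-E}w_1$ tends to the largest coefficient of
$\chi_{l_1,\epsilon_1}(z)R(z)$. Every coefficient of $\chi_{l_1,\epsilon_1}$ is
the weight of an antichain, hence at most $\Omega_1(l_1,\epsilon_1)$, and these
coefficients tend to zero at both ends. As $R$ has infinitely many positive
coefficients and no negative ones, the largest coefficient of the product is
strictly less than $\Omega_1(l_1,\epsilon_1)R(1)$.
\end{proof}

\begin{example}
Let $A=(\Z/p^2)^a\oplus(\Z/p)^{a'}$, where $a$ and $a'$ are even and tend to
infinity. Then
\[
\frac{d_1(L(A))}{w_1(L(A))}\longrightarrow
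\frac{\sum_{x\in\Z}p^{-x^2}}{\sum_{x\in\Z}p^{-2x^2}},
\]
which equals $1.4119\ldots$ for $p=2$.
\end{example}

\begin{example}
Theorem \ref{main} (2) needs only the smallest part to have large
multiplicity. Suppose $\la_n=1$, $m\to\infty$ and $n\equiv\epsilon$ modulo $2$.
Then, however the other parts vary,
\[
\frac{d_1(L(A))}{|L(A)|}\longrightarrow
\frac{p^{-\epsilon/4}}{\sum_{x\in\Z+\epsilon/2}p^{-x^2}}.
\]
For $p=2$ the limit is about $0.470$ when $n$ is even and about $0.395$ when
$n$ is odd.
\end{example}

\section{Discussion}\label{sec4}

The exact width of $L(A)$ remains undetermined here. Corollary \ref{class}
does not classify the Sperner lattices, because lower order terms can matter.

For instance, take $\la=(2,2,1,1)$, for which $\Delta=0$. The subgroup $pA$ has
$p^4$ complements in $A[p]$, each of order $p^2$. Any subgroup of order $p^3$
containing one of them lies in $A[p]$, and $A[p]$ has only $p^3+p^2+p+1<p^4$
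subgroups of order $p^3$. The level of order $p^3$ is a largest one by
\cite{B1}, and exchanging these two sets enlarges it. So this lattice is not
Sperner for any $p$, although $d_1/w_1\to1$.

For fixed $p$ and $l_1\ge2$ we have not evaluated the factor
$\Omega_1(l_1,\epsilon_1)$ in Theorem \ref{largen}. It is the largest
coefficient of $\chi_{l_1,\epsilon_1}$ whenever Stanley's conjecture for
homocyclic groups holds for that prime. None of our results assumes the
conjecture.

Finally, the proofs use only that $\Z_p$ is a discrete valuation ring with
finite residue field. They apply to finite modules over any such ring, with $p$
replaced by a uniformizer in algebraic statements and by the order of the
residue field in numerical ones. This covers the lattice of invariant subspaces
of a nilpotent matrix over a finite field.

\end{document}
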